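\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hypoelliptic SDEs with H\"older drift: a short proof]
{Weak well-posedness for hypoelliptic stochastic differential equations with H\"older drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

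\begin{abstract}
We give a short, self-contained proof of a theorem of Chaudru de Raynal: a hypoelliptic stochastic differential equation of Kolmogorov type is weakly well posed when its drift is H\"older continuous with exponent greater than $1/3$ in the degenerate variable.

We test two weak solutions against one explicit function, a superposition of Gaussian densities carried by a mollified flow. This shows that, in small time, the total variation distance between their marginals is at most half of itself. No regularity theory for the associated PDE is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and a horizon $T>0$. Let $F_1,F_2$ and $\sigma$ be functions on $[0,T]\times\R^d\times\R^d$, with values in $\R^d$ and in the $d\times d$ matrices respectively. This note is about the system
\begin{equation}\label{eq:sde}
\left\{
\begin{aligned}
\dd X^1_t&=F_1(t,X^1_t,X^2_t)\,\dd t+\sigma(t,X^1_t,X^2_t)\,\dd W_t, & X^1_0&=x_1,\\
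\dd X^2_t&=F_2(t,X^1_t,X^2_t)\,\dd t, & X^2_0&=x_2,
\end{aligned}
\right.
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $a:=\sigma\sigma^*$ is uniformly elliptic. The noise reaches $X^2$ only through the dependence of $F_2$ on its first space variable. Chaudru de Raynal \cite{CdR16} proved that, if this dependence is non-degenerate, then \eqref{eq:sde} is weakly well posed for H\"older drifts whose exponent in $x_2$ exceeds $1/3$. Our aim is to prove his theorem, under his assumptions, by a short direct computation.

\medskip
\noindent\textbf{Mathematical background.}
An ordinary differential equation with H\"older drift may have many solutions, and a non-degenerate Brownian noise restores uniqueness \cite{Zvo74,Ver80,SV79}. For the degenerate system \eqref{eq:sde}, strong uniqueness holds above the exponent $2/3$ \cite{CdR17,WZ16}. Weak uniqueness above $1/3$ has been reached along two routes.

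The first is regularity theory for the backward Kolmogorov equation. In \cite{CdR16}, its solution $u$ is expanded around a frozen Gaussian model. One then closes a coupled system of bounds on $D_{x_1}u$, $D^2_{x_1}u$, $D_{x_2}u$ and a H\"older seminorm of $D_{x_1}u$, uniformly along a regularization of the coefficients. Schauder estimates were later obtained in \cite{CHM21}, and heat kernel and gradient estimates in \cite{CMPZ23}.

The second route, which is the closest to ours, freezes the coefficients at the terminal point. Bass and Perkins \cite{BP09} showed that one step of such a parametrix suffices for uniqueness in the elliptic case. Menozzi \cite{Men11} extended their argument to degenerate systems with Lipschitz drift, using the kernel estimates of Delarue and Menozzi \cite{DM10}. For H\"older drifts, Chaudru de Raynal and Menozzi \cite{CM22} select a measurable flow of Peano solutions, prove an approximate bi-Lipschitz property for it, show that the resulting kernel converges to a Dirac mass, and conclude through $L^q$--$L^p$ estimates. They also cover longer chains of equations and obtain Krylov-type bounds, which we do not.

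\medskip
\noindent\textbf{Strategy of proof.}
Let $\mL$ be the generator of \eqref{eq:sde}. Given a time $s$ and a function $f$ with $|f|\le1$, we write down a function $u$ such that $u(s,\cdot)$ is as close to $f$ as we wish and
\[
|(\p_t+\mL)u(t,x)|\le C(s-t)^{\delta-1}
\]
for some $\delta>0$. If $\rho_t$ is the difference of the marginals of two solutions, It\^o's formula gives $\|\rho_s\|\le Cs^\delta\sup_{t\le s}\|\rho_t\|$ in total variation. Hence $\rho$ vanishes.

The function is $u(t,x)=\int f(y)\varphi^y(t,x)\,\dd y$, where $\varphi^y$ is a Gaussian density centred on a curve that ends at $y$. Two choices remove the technical steps listed above.
\begin{itemize}
\item The curves are not trajectories of the drift. They are trajectories of the drift mollified at the scale of the noise, and they form a smooth flow whose Jacobian is bounded below by Liouville's formula. Integrating the error in $y$ is then a change of variables. No Peano flow has to be selected, and no two flows have to be compared.
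\item At time $s$, the covariance of $\varphi^y$ is a small invertible matrix that does not depend on $y$. Thus $u(s,\cdot)$ is an ordinary convolution. No kernel is singular, and no lemma on convergence to a Dirac mass is required.
\end{itemize}

The ingredients have earlier sources. The contraction principle is that of \cite{BP09,Men11}, applied here to fixed-time marginals instead of Green measures. The linearization along a curve and the scaling of its covariance come from \cite{DM10}; we prove the little that we need. Mollifying the drift at a time-dependent scale, so that its Lipschitz constant is integrable, and estimating the error in $L^1(\dd y)$ are ideas found in Kulik's work on stable noises \cite{Kul19a,Kul19b}. See \cite{MM21} for mollified flows in a degenerate jump setting. Up to a shift in time, our mollified field is the one used in \cite{CMPZ23} to state heat kernel bounds. What we contribute is their combination into a proof that relies on no estimate from these papers.

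\medskip
\noindent\textbf{Origin of the threshold.}
Over a time $h$, the noise moves $X^2$ by about $h^{3/2}$. At that scale, a $\beta$-H\"older function behaves like a Lipschitz function with constant $h^{3(\beta-1)/2}$. This is integrable at $h=0$ exactly when $\beta>1/3$. The same integral controls both the Jacobian of the flow and the error made by freezing $F_2$.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} deduces it from the existence of approximate solutions to the Kolmogorov equation, and Section~\ref{sec:pde} constructs them. Section~\ref{sec:ce}, which is independent of the proof, revisits the example of \cite{CdR16} showing that $1/3$ cannot be lowered.

\section{Notations, assumptions and main result}\label{sec:main}

\noindent\textbf{Notations.}
Points of $\R^{2d}$ are written $x=(x_1,x_2)$. The symbols $D_1$, $D_2$ and $D$ denote derivatives in $x_1$, $x_2$ and $x$, and ${}^*$ denotes transposition. The generator of \eqref{eq:sde} is
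\[
\mL=\tfrac12\Tr\big(a(t,x)D_1^2\big)+F_1(t,x)\cdot D_1+F_2(t,x)\cdot D_2 .
\]
We write $g_K$ for the centred Gaussian density on $\R^{2d}$ with covariance $K$, and we set
\[
S_h=\begin{pmatrix}h^{1/2}\Id&0\\0&h^{3/2}\Id\end{pmatrix},
\qquad \det S_h=h^{2d},\qquad \gamma_\eps=g_{S_\eps^2}.
\]
The total variation norm of a finite signed measure $\rho$ on $\R^{2d}$ is
\[
\|\rho\|=\sup\{|\rho(f)|:\ f\in C_c(\R^{2d}),\ \|f\|_\infty\le1\}.
\]
Positive constants $c,C$ may vary, but they depend only on $d$, $T$ and the parameters in the following assumptions, which are those of \cite{CdR16}.

\medskip
\noindent\textbf{Assumptions (H).}
The coefficients are continuous in time, and the conditions below hold for all $t\in[0,T]$ and $x,z\in\R^{2d}$.
\begin{description}
\item[(H1) Regularity] For some $\beta_1^1\in(0,1)$ and $\beta_1^2,\beta_2^2\in(1/3,1)$,
\begin{align*}
|F_1(t,x)-F_1(t,z)|&\le C\big(|x_1-z_1|^{\beta_1^1}+|x_2-z_2|^{\beta_1^2}\big),\\
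|F_2(t,x)-F_2(t,z)|&\le C\big(|x_1-z_1|+|x_2-z_2|^{\beta_2^2}\big),\\
|\sigma(t,x)-\sigma(t,z)|&\le C|x-z|.
\end{align*}
\item[(H2) Ellipticity] For some $\Lambda>1$, $\ \Lambda^{-1}\Id\le a(t,x)\le\Lambda\Id$.
\item[(H3-a) Regularity of $D_1F_2$] The function $F_2$ is differentiable in $x_1$ and, for some $\eta\in(0,1)$,
\[
|D_1F_2(t,x_1,x_2)-D_1F_2(t,z_1,x_2)|\le C|x_1-z_1|^\eta .
\]
\item[(H3-b) Non-degeneracy of $D_1F_2$] The function $D_1F_2$ takes its values in a closed convex set $\mE$ of $d\times d$ matrices, all of which are invertible.
\end{description}

\begin{theorem}[\cite{CdR16}]\label{th:main}
Under \textbf{(H)}, the system \eqref{eq:sde} has a weak solution on $[0,T]$ for every initial condition, and the law of this solution is unique.
\end{theorem}

We record the consequences of \textbf{(H)} that will be used. Put
\[
\beta=\beta_2^2,\qquad \delta=\tfrac12\min(\eta,\,3\beta-1)\in(0,\tfrac12).
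\]
By \textbf{(H1)} and the boundedness of $\sigma$,
\begin{equation}\label{eq:F1a}
|F_1(t,x)-F_1(t,z)|\le C(1+|x-z|),\qquad |a(t,x)-a(t,z)|\le C|x-z| .
\end{equation}
Nothing else about the increments of $F_1$ is needed, so the condition $\beta_1^2>1/3$ plays no role, as is known from \cite{CM22}. Going from $z$ to $x$ through $(x_1,z_2)$, we get from \textbf{(H3-a)} and \textbf{(H1)}
\begin{equation}\label{eq:taylor}
|F_2(t,x)-F_2(t,z)-D_1F_2(t,z)(x_1-z_1)|\le C\big(|x_1-z_1|^{1+\eta}+|x_2-z_2|^\beta\big).
\end{equation}
In particular $D_1F_2$ is a uniform limit of difference quotients of $F_2$, so it is continuous in $(t,x)$. It is bounded by \textbf{(H1)}. Intersecting $\mE$ with a closed ball, we may therefore assume that $\mE$ is compact, and then
\begin{equation}\label{eq:E}
c|q|\le|M^*q|\le C|q|\qquad\text{for all }M\in\mE,\ q\in\R^d .
\end{equation}

\section{PDE result and proof of Theorem \ref{th:main}}\label{sec:proof}

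We need the backward Kolmogorov equation to hold only up to an error that is integrable in time.

\begin{theorem}\label{th:pde}
There is a constant $C_0$ with the following property. For all $s\in(0,T]$, $\eps\in(0,1]$ and $f\in C_c(\R^{2d})$, there is a function $u\in C^{1,2}([0,s]\times\R^{2d})$, with $u$ and $D_1u$ bounded, such that
\[
u(s,\cdot)=f*\gamma_\eps,\qquad
|(\p_t+\mL)u(t,x)|\le C_0\|f\|_\infty\,(s-t+\eps)^{\delta-1}.
\]
\end{theorem}

This is proved in Section~\ref{sec:pde}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence is Skorokhod's classical theorem: an equation whose coefficients are continuous in $(t,x)$ and grow at most linearly has a weak solution from every starting point (see \cite[Chapter~IV, Theorems~2.3 and~2.4]{IW89}, applied to $(t,X_t)$).

For uniqueness, let $\PP,\PP'$ be the laws of two weak solutions with the same initial condition, and let $X$ be the canonical process. Fix $t_0\in[0,T)$ and a bounded measurable function $\Psi$ of $(X_r)_{r\le t_0}$. Define signed measures by
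\[
\rho_t(\psi)=\E[\Psi\,\psi(X_t)]-\E'[\Psi\,\psi(X_t)],\qquad t\in[t_0,T].
\]
We claim that \emph{if $\rho_{t_0}=0$, then $\rho_t=0$ for all $t\in[t_0,T]$.}

Choose $\tau>0$ with $C_0\tau^\delta/\delta\le1/2$. Let $N\le2\|\Psi\|_\infty$ be the supremum of $\|\rho_t\|$ over $[t_0,(t_0+\tau)\wedge T]$. Take $s>t_0$ in this interval, $f\in C_c(\R^{2d})$ with $\|f\|_\infty\le1$, and $u$ as in Theorem~\ref{th:pde}. Since $\sigma^*D_1u$ is bounded, It\^o's formula shows that
\[
u(t,X_t)-\int_0^t(\p_r+\mL)u(r,X_r)\,\dd r,\qquad t\le s,
\]
is a martingale under both $\PP$ and $\PP'$. Multiply its increment over $[t_0,s]$ by $\Psi$, take the two expectations and subtract. As $\rho_{t_0}=0$, we obtain
\[
|\rho_s(f*\gamma_\eps)|
=\Big|\int_{t_0}^s\rho_t\big((\p_t+\mL)u(t,\cdot)\big)\,\dd t\Big|
\le C_0N\int_{t_0}^s(s-t)^{\delta-1}\,\dd t\le\frac N2 .
\]
When $\eps\to0$, $f*\gamma_\eps$ converges uniformly to $f$. Taking the supremum over $f$ and $s$ gives $N\le N/2$, so $N=0$. Repeating the argument from $t_0+\tau$, $t_0+2\tau,\dots$ proves the claim.

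Now let $0=r_0<r_1<\dots<r_k\le T$. Suppose that $(X_{r_0},\dots,X_{r_j})$ has the same law under $\PP$ and $\PP'$, which is true for $j=0$. Apply the claim with $t_0=r_j$ and with $\Psi$ any bounded measurable function of this vector. It gives $\rho_{r_{j+1}}=0$, so $(X_{r_0},\dots,X_{r_{j+1}})$ also has the same law under $\PP$ and $\PP'$. By induction all finite-dimensional distributions agree, and $\PP=\PP'$.
\end{proof}

\section{Counter example}\label{sec:ce}

The following example is due to Chaudru de Raynal \cite{CdR16}. It satisfies every condition in \textbf{(H)} except $\beta_2^2>1/3$. We verify it by the usual monotone iteration for extremal solutions.

\begin{proposition}
Let $d=1$, $0<\alpha<1/3$ and $b(z)=\sign(z)|z|^\alpha$. Weak uniqueness fails for \eqref{eq:sde} started at $0$ when $F_1=0$, $\sigma=1$ and $F_2(t,x)=x_1+b(x_2)$.
\end{proposition}

\begin{proof}
Set $I_t=\int_0^tW_r\,\dd r$ and $\Phi(Y)_t=I_t+\int_0^tb(Y_r)\,\dd r$. The pair $(W,Y)$ solves the system whenever $Y$ is an adapted fixed point of $\Phi$. The map $\Phi$ preserves order. Since $|b(z)|\le1+|z|$, the adapted process $Z_t=(1+\max_{r\le t}|I_r|)e^t-1$ satisfies $|\Phi(\pm Z)|\le Z$. Hence the iterates $\Phi^n(\pm Z)$ converge monotonically to adapted fixed points $Y^\pm$.

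Let $\kappa=1/(1-\alpha)<3/2$ and $\psi_t=(t/(2\kappa))^\kappa$, so that $\int_0^tb(\psi_r)\,\dd r=2\psi_t$. Almost surely $I_t=o(t^\kappa)$ as $t\to0$, because $W$ is H\"older continuous of every order below $1/2$. So $|I|\le\psi\le Z$ on a random interval $[0,t^\star]$ with $t^\star>0$. On this interval $\Phi(\psi)\ge\psi$ and $\Phi(-\psi)\le-\psi$, whence $Y^+\ge\psi$ and $Y^-\le-\psi$. Thus $Y^+$ is positive and $Y^-$ is negative for all small $t>0$, and their laws differ.
\end{proof}

\section{Construction of the approximate solution}\label{sec:pde}

We now prove Theorem~\ref{th:pde}. Fix $s\in(0,T]$ and $\eps\in(0,1]$. For $t\in[0,s]$ we write
\[
h=s-t+\eps\in[\eps,T+1].
\]
The upper bound on $h$ is used freely to compare its powers. The constants $c,C$ do not depend on $s$, on $\eps$, or on the point $y$ below.

\subsection{The frozen system}
Let $\chi$ be a smooth probability density supported in the unit ball of $\R^{2d}$, and let $\chi_r=r^{-2d}\chi(\cdot/r)$. Define $G=(G_1,G_2)$ by
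\[
G_1(t,\cdot)=F_1(t,\cdot)*\chi_1,\qquad G_2(t,\cdot)=F_2(t,\cdot)*\chi_{h^{3/2}} .
\]
If a continuous function $F$ satisfies $|F(x)-F(z)|\le m$ whenever $|x-z|\le r$, then $|F*\chi_r-F|\le m$. Also $|D(F*\chi_r)|\le Cm/r$, because $\int D\chi_r=0$. For $F_1$ and $r=1$ we can take $m=C$. For $F_2$ and $r=h^{3/2}$ we can take $m=C(h^{3/2}+h^{3\beta/2})\le Ch^{\delta+1/2}$. Therefore
\begin{equation}\label{eq:G}
|G_1-F_1|\le C,\qquad |G_2-F_2|\le Ch^{\delta+1/2},\qquad |DG|\le Ch^{\delta-1}.
\end{equation}
Both $G$ and $DG$ are continuous, and $DG$ is bounded since $h\ge\eps$. So the equation
\[
\dot\theta_t(y)=G(t,\theta_t(y)),\quad t\in[0,s],\qquad\theta_s(y)=y,
\]
defines $C^1$ diffeomorphisms $\theta_t$ of $\R^{2d}$. By Liouville's formula and \eqref{eq:G},
\begin{equation}\label{eq:jac}
\det D\theta_t(y)=\exp\Big(-\int_t^s\operatorname{div}G(r,\theta_r(y))\,\dd r\Big)\ge e^{-C(T+1)^\delta/\delta}=c .
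\end{equation}

Fix $y\in\R^{2d}$ and write $\theta_t=(\theta^1_t,\theta^2_t)$ for $\theta_t(y)$. Set
\[
a_t=a(t,\theta_t),\qquad A_t=D_1F_2(t,\theta_t),\qquad R_t=\int_t^sA_r\,\dd r .
\]
The operator frozen along this curve is
\[
\mL^y=\tfrac12\Tr(a_tD_1^2)+G_1(t,\theta_t)\cdot D_1+\big[G_2(t,\theta_t)+A_t(x_1-\theta^1_t)\big]\cdot D_2 .
\]
Define the matrices
\[
\Gamma_t=\begin{pmatrix}\Id&0\\R_t&\Id\end{pmatrix},\qquad
V_t=\begin{pmatrix}\Id\\R_t\end{pmatrix},\qquad
K_t=S_\eps^2+\int_t^sV_ra_rV_r^*\,\dd r,
\]
and the Gaussian function
\[
\varphi^y(t,x)=g_{K_t}\big(\Gamma_t(x-\theta_t)\big).
\]

\begin{lemma}\label{lem:gauss}
\textup{(i)} We have $(\p_t+\mL^y)\varphi^y=0$ and $\varphi^y(s,x)=\gamma_\eps(x-y)$.

\textup{(ii)} With $w=S_h^{-1}(x-\theta_t)$, we have at $(t,x)$
\[
|\varphi^y|+h^{1/2}|D_1\varphi^y|+h\,|D_1^2\varphi^y|+h^{3/2}|D_2\varphi^y|\le Ch^{-2d}e^{-c|w|^2}.
\]
\end{lemma}

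\begin{proof}
(i) The terminal value follows from $\theta_s=y$, $\Gamma_s=\Id$ and $K_s=S_\eps^2$. The map $z(t,x)=\Gamma_t(x-\theta_t)$ is affine in $x$. Since $\dot R_t=-A_t$,
\[
\p_tz=-\Gamma_tG(t,\theta_t)-\big(0,A_t(x_1-\theta_t^1)\big)=-\mL^yz,
\qquad D_1z=V_t .
\]
Gaussian densities satisfy $\p_tg_{K_t}=\frac12\Tr(\dot K_tD^2g_{K_t})$, as one sees on their Fourier transforms. The chain rule then gives
\[
(\p_t+\mL^y)\varphi^y=\tfrac12\Tr\big[(\dot K_t+V_ta_tV_t^*)\,D^2g_{K_t}(z)\big]=0 .
\]

(ii) We first show that
\begin{equation}\label{eq:K}
cS_h^2\le K_t\le CS_h^2 .
\end{equation}
Let $\zeta=(p,q)\in\R^{2d}$ and $\ell=s-t$. Put $v_r=V_r^*\zeta=p+R_r^*q$ and $J=\int_t^s|v_r|^2\,\dd r$. Since $|R_r|\le C\ell$ on $[t,s]$, we have $J\le C(\ell|p|^2+\ell^3|q|^2)$.

For the reverse bound, note that an average of $A$ over a time interval belongs to the closed convex set $\mE$. By \eqref{eq:E}, $|v_r-v_{r+\ell/2}|\ge c\ell|q|$ for $r\in[t,t+\ell/2]$. Hence
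\[
J\ge\frac12\int_t^{t+\ell/2}|v_r-v_{r+\ell/2}|^2\,\dd r\ge c\ell^3|q|^2,
\qquad
\ell|p|^2\le2J+C\ell^3|q|^2\le CJ .
\]
By \textbf{(H2)}, $K_t\zeta\cdot\zeta$ is thus comparable to $(\eps+\ell)|p|^2+(\eps^3+\ell^3)|q|^2$, and so to $h|p|^2+h^3|q|^2$. This is \eqref{eq:K}.

Now rescale:
\[
\varphi^y(t,x)=h^{-2d}g_{\bar K}(\bar\Gamma w),\qquad
\bar K=S_h^{-1}K_tS_h^{-1},\qquad
\bar\Gamma=S_h^{-1}\Gamma_tS_h=\begin{pmatrix}\Id&0\\R_t/h&\Id\end{pmatrix}.
\]
By \eqref{eq:K} and $|R_t|\le Ch$, the matrices $\bar K$, $\bar\Gamma$ and their inverses are bounded by $C$. So $w\mapsto g_{\bar K}(\bar\Gamma w)$ and its first two derivatives are bounded by $Ce^{-c|w|^2}$. Finally, $D_1=h^{-1/2}D_{w_1}$ and $D_2=h^{-3/2}D_{w_2}$.
\end{proof}

\subsection{Estimation of the error}

\begin{proof}[Proof of Theorem \ref{th:pde}]
Set
\[
u(t,x)=\int_{\R^{2d}}f(y)\,\varphi^y(t,x)\,\dd y .
\]
The functions $\varphi^y$, $\p_t\varphi^y$, $D\varphi^y$ and $D^2\varphi^y$ are continuous in $(t,x,y)$, and $f$ has compact support. So $u$ is of class $C^{1,2}$ and may be differentiated under the integral sign. By Lemma~\ref{lem:gauss} and $h\ge\eps$, the functions $u$ and $D_1u$ are bounded, and $u(s,\cdot)=f*\gamma_\eps$.

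By Lemma~\ref{lem:gauss}(i),
\[
(\p_t+\mL)\varphi^y=(\mL-\mL^y)\varphi^y=\tfrac12\Tr(e_0D_1^2\varphi^y)+e_1\cdot D_1\varphi^y+e_2\cdot D_2\varphi^y,
\]
where
\begin{gather*}
e_0=a(t,x)-a_t,\qquad e_1=F_1(t,x)-G_1(t,\theta_t),\\
e_2=F_2(t,x)-G_2(t,\theta_t)-A_t(x_1-\theta_t^1).
\end{gather*}
We have $|x_1-\theta^1_t|\le h^{1/2}|w|$ and $|x_2-\theta^2_t|\le h^{3/2}|w|$. Using \eqref{eq:F1a} and \eqref{eq:taylor} with $z=\theta_t$, together with \eqref{eq:G}, we find
\begin{align*}
|e_0|&\le Ch^{1/2}|w| &&\le Ch^{\delta}(1+|w|)^2,\\
|e_1|&\le C(1+|w|) &&\le Ch^{\delta-1/2}(1+|w|)^2,\\
|e_2|&\le C\big(h^{(1+\eta)/2}|w|^{1+\eta}+h^{3\beta/2}|w|^\beta+h^{\delta+1/2}\big) &&\le Ch^{\delta+1/2}(1+|w|)^2 .
\end{align*}
In Lemma~\ref{lem:gauss}(ii), the corresponding derivatives of $\varphi^y$ cost $h^{-1}$, $h^{-1/2}$ and $h^{-3/2}$. Each of the three terms is therefore of order $h^{\delta-1}$. After decreasing $c$ to absorb $(1+|w|)^2$, we get
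\[
|(\p_t+\mL)\varphi^y(t,x)|\le Ch^{\delta-1}\,h^{-2d}\exp\big(-c|S_h^{-1}(x-\theta_t(y))|^2\big).
\]
For fixed $(t,x)$, the map $y\mapsto w=S_h^{-1}(x-\theta_t(y))$ is a diffeomorphism of $\R^{2d}$. By \eqref{eq:jac}, its Jacobian is at least $ch^{-2d}$. Changing variables gives
\[
|(\p_t+\mL)u(t,x)|\le C\|f\|_\infty\,h^{\delta-1}\int_{\R^{2d}}e^{-c|w|^2}\,\dd w
=C_0\|f\|_\infty\,h^{\delta-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CMPZ23}

\bibitem[BP09]{BP09}
R.~F. Bass and E.~Perkins, \emph{A new technique for proving uniqueness for martingale problems}, Ast\'erisque \textbf{327} (2009), 47--53.

\bibitem[CdR16]{CdR16}
P.-E. Chaudru de Raynal, \emph{Weak well posedness for hypoelliptic stochastic differential equation with singular drift: a sharp result}, arXiv preprint, June 2016. Later version: \emph{Weak regularization by stochastic drift: result and counter example}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 1269--1291.

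\bibitem[CdR17]{CdR17}
P.-E. Chaudru de Raynal, \emph{Strong existence and uniqueness for degenerate SDE with H\"older drift}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 259--286.

\bibitem[CHM21]{CHM21}
P.-E. Chaudru de Raynal, I.~Honor\'e and S.~Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021); arXiv:1810.12227.

\bibitem[CM22]{CM22}
P.-E. Chaudru de Raynal and S.~Menozzi, \emph{Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result}, Trans. Amer. Math. Soc. \textbf{375} (2022), 1--45.

\bibitem[CMPZ23]{CMPZ23}
P.-E. Chaudru de Raynal, S.~Menozzi, A.~Pesce and X.~Zhang, \emph{Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients}, Bull. Sci. Math. \textbf{183} (2023), 103229.

\bibitem[DM10]{DM10}
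F.~Delarue and S.~Menozzi, \emph{Density estimates for a random noise propagating through a chain of differential equations}, J. Funct. Anal. \textbf{259} (2010), 1577--1630.

\bibitem[IW89]{IW89}
N.~Ikeda and S.~Watanabe, \emph{Stochastic differential equations and diffusion processes}, 2nd ed., North-Holland, Amsterdam, 1989.

\bibitem[Kul19a]{Kul19a}
A.~Kulik, \emph{On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise}, Stochastic Process. Appl. \textbf{129} (2019); arXiv:1511.00106.

\bibitem[Kul19b]{Kul19b}
A.~Kulik, \emph{Approximation in law of locally $\alpha$-stable L\'evy-type processes by non-linear regressions}, Electron. J. Probab. \textbf{24} (2019); arXiv:1808.06779.

\bibitem[MM21]{MM21}
L.~Marino and S.~Menozzi, \emph{Weak well-posedness for a class of degenerate L\'evy-driven SDEs with H\"older continuous coefficients}, arXiv:2107.04325 (2021).

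\bibitem[Men11]{Men11}
S.~Menozzi, \emph{Parametrix techniques and martingale problems for some degenerate Kolmogorov equations}, Electron. Commun. Probab. \textbf{16} (2011), 234--250.

\bibitem[SV79]{SV79}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, Berlin, 1979.

\bibitem[Ver80]{Ver80}
A.~Yu. Veretennikov, \emph{Strong solutions and explicit formulas for solutions of stochastic integral equations}, Mat. Sb. (N.S.) \textbf{111(153)} (1980), 434--452.

\bibitem[WZ16]{WZ16}
F.-Y. Wang and X.~Zhang, \emph{Degenerate SDE with H\"older--Dini drift and non-Lipschitz noise coefficient}, SIAM J. Math. Anal. \textbf{48} (2016), 2189--2226.

\bibitem[Zvo74]{Zvo74}
A.~K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that will remove the drift}, Mat. Sb. (N.S.) \textbf{93(135)} (1974), 129--149.

\end{thebibliography}

\end{document}
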